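\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{que}{Question}

\newcommand\QQ{\mathbf Q}
\newcommand\MM{\mathfrak M}
\newcommand\ZZ{\mathbb Z_2}
\newcommand\rest{\mathord\upharpoonright}
\newcommand\bs{\backslash}
\newcommand\most{\mathtt{most}}
\newcommand\ar{\operatorname{ar}}
\renewcommand\models\vDash

\title{The arity of branching quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact arity of every partially ordered prefix built from $\forall$, $\exists$ and jointly unbounded monotone quantifiers, such as \emph{most}. A prefix with $N\geq 2$ variables is either an iteration of two shorter prefixes, or it is not definable, even over finite structures, from all generalized quantifiers of arity less than $N$.

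In particular the Henkin quantifier with $n\geq 2$ rows has arity exactly $2n$, and so the hierarchy of Henkin quantifiers is strict at every level.
\end{abstract}

\keywords{Henkin quantifiers, Branching, Generalized quantifiers, Arity hierarchies, Team semantics}

\maketitle

\section{Introduction}

A branching prefix binds several variables in one step. Sometimes this is only a matter of notation, and the same thing can be said by applying two shorter prefixes one after the other. We prove that a prefix which does not fall apart in this way cannot be defined from quantifiers binding fewer variables, however these are chosen and nested. This settles the strictness problem for the hierarchy of Henkin quantifiers.

Our starting point is Engstr\"om's idea \cite{Engstrom} of interpreting a monotone quantifier by a \emph{set-valued} Skolem function with restricted arguments. It gives a single semantics for Henkin's prefixes and for the branching of generalized quantifiers. It also shows how to use such a quantifier in a lower bound: the chosen set can be forced to hold a complete list of questions, each together with an answer.

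\subsection{Generalized quantifiers and arity}

The \emph{arity} of a Lindstr\"om quantifier \cite{Lindstrom} of type $\langle n_1,\ldots,n_l\rangle$ is the largest of the $n_i$. Let $\QQ_k$ be the class of all quantifiers of arity at most $k$. We write $L(Q)$ and $L(\QQ_k)$ for first order logic extended with $Q$ and with all of $\QQ_k$, negation and nesting being unrestricted. The logic $L^\omega_{\infty\omega}(\QQ_k)$ also allows infinite conjunctions, as long as each formula has finitely many variables.

Structures are finite unless we say otherwise; undefinability over finite structures implies undefinability in general. Let $\ar(Q)$ be the least $k\geq1$ such that $Q$ is definable in $L(\QQ_k)$.

A monotone quantifier $Q$ of type $\langle 1\rangle$ is given by a threshold $t$: a set $S\subseteq M$ belongs to $Q_M$ iff $|S|\geq t(|M|)$. We always assume $1\leq t(n)\leq n$. The thresholds of $\exists$, $\forall$ and $\most$ are $1$, $n$ and $\lfloor n/2\rfloor+1$. A finite family of such quantifiers is \emph{jointly unbounded} if for every $m$ there is an $n$ with
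$$m\leq t(n)\leq n-m$$
for all thresholds $t$ in the family. This holds, for example, for any finite family of quantifiers ``more than the fraction $p$'' with $0<p<1$.

\subsection{The hierarchy of Henkin quantifiers}

The Henkin quantifier \cite{Henkin} with $n$ rows is defined by letting $H_nx_1y_1\ldots x_ny_n\,\varphi$ mean
$$\exists f_1\ldots f_n\,\forall x_1\ldots x_n\ \varphi(x_1,f_1(x_1),\ldots,x_n,f_n(x_n)).$$
Since rows can be left unused, we get a chain
$$L(H_1)\leq L(H_2)\leq L(H_3)\leq\cdots.$$
It follows from Hella's hierarchy theorems \cite{Hella89,Hella96} that no $L(\QQ_k)$ defines all the $H_n$, so the chain does not collapse. See also Krynicki \cite{Krynicki} and the survey \cite{KM}.

Separating consecutive levels takes more. The quantifier $H_n$ binds $2n$ variables, while the usual encodings spend a whole row on one argument of a relation and so give only $\ar(H_n)\geq n$. This separates $H_n$ from $H_{2n+1}$, but not from $H_{n+1}$. To our knowledge it has remained open whether every inclusion in the chain is proper.

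Two earlier results are close to ours. Hella, V\"a\"an\"anen and Westerst\aa hl \cite{HVW} proved an arity hierarchy for Barwise's branching \cite{Barwise} of unbounded monotone quantifiers. This is the case where no variable depends on another, and our unboundedness condition comes from their work. Sevenster \cite{Sevenster} showed that an independence-friendly prefix of $\forall$, $\exists$ and $\most$ is either equivalent to a linear prefix or expresses an NP-hard property. Arity hierarchies for quantifiers of another kind were recently obtained in \cite{DHP}.

Theorem \ref{main} gives the exact arity for every partial order, with the three kinds of quantifiers mixed freely.

\subsection{Teams and partially ordered prefixes}

In \cite{Engstrom} a team $X$ satisfies $Qx\bs\bar y\,\varphi$ if there is a function $F:X\rest\bar y\to Q_M$ such that
$$\{s[a/x] : s\in X,\ a\in F(s\rest\bar y)\}$$
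satisfies $\varphi$. We apply this clause $N$ times in a row, identifying the variable $x_i$ with its index $i$.

\begin{defin}
A \emph{prefix} is an expression
$$P=Q_1x_1\bs D_1\ \ldots\ Q_Nx_N\bs D_N$$
with $D_i\subseteq\{1,\ldots,i-1\}$, subject to the following conditions.
\begin{enumerate}
\item Each variable is \emph{universal} ($Q_i=\forall$), \emph{existential} ($Q_i=\exists$) or \emph{wide}, and the quantifiers of the wide variables are jointly unbounded.
\item If $j\in D_i$ then $D_j\subseteq D_i$.
\item $D_i=\emptyset$ for universal $i$, and no $D_i$ contains an existential variable.
\end{enumerate}
A \emph{strategy} on $M$ is a sequence of functions $F_i:M^{D_i}\to (Q_i)_M$. Its \emph{plays} are the tuples $\bar a$ with $a_i\in F_i(\bar a\rest D_i)$ for all $i$. The sentence $P\bar x\,R(\bar x)$ holds in $(M,R)$ if some strategy has all its plays in $R$.
\end{defin}

The plays form the team produced by the $N$ quantifiers, and $P$ is a Lindstr\"om quantifier of type $\langle N\rangle$.

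Condition (2) says that dependence is a partial order. Condition (3) is only a normalization. A universal quantifier has nothing to choose. An existential variable can be taken to be a function of its predecessors, so in a partial order it carries no further information. Every Henkin prefix, with arbitrary dependency sets, is thus a prefix without wide variables.

Call the universal and the wide variables \emph{askers}, and let $A$ be the set of them. Call the existential and the wide variables \emph{choosers}. Put $D_i^+=D_i\cup\{i\}$ for askers and $D_i^+=D_i$ for existential variables. We say that $i$ \emph{sees} the members of $D_i^+$.

\section{Iteration and irreducible prefixes}

Suppose we add to $H_2$ an existential variable depending on both $x_1$ and $x_2$. The result binds five variables, but it is just $H_2$ followed by $\exists$. Let us describe this situation in general.

\begin{defin}
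A \emph{cut} of $P$ is a partition of its variables into non-empty sets $I$ and $J$ such that
\begin{enumerate}
\item $D_i\subseteq I$ for all $i\in I$, and
\item $A\cap I\subseteq D_j$ for all choosers $j\in J$.
\end{enumerate}
We write $P_I$ and $P_J$ for the prefixes obtained by deleting the variables outside $I$ and $J$ respectively. A prefix without a cut is \emph{irreducible}.
\end{defin}

The next proposition extends the composition law for iterated quantifiers in \cite{Engstrom}.

\begin{prop}\label{iteration}
If $(I,J)$ is a cut of $P$, then $P\varphi$ is equivalent to $P_IP_J\varphi$. Moreover $P_I$ and $P_J$ are definable in $L(P)$.
\end{prop}
\begin{proof}
Let $(F_i)$ witness $P\varphi$. By (1), the $F_i$ with $i\in I$ form a strategy for $P_I$. For each play $s$ of this strategy, fixing the arguments in $I$ turns the remaining $F_j$ into a witness for $P_J\varphi$ at $s$.

Conversely, take a witness for $P_IP_J\varphi$ and shrink its values at the existential variables to singletons. For each of its plays $s$ choose a witness $(F^s_j)$ for $P_J\varphi$ at $s$. The play $s$ is determined by $s\rest(A\cap I)$, which by (2) is part of the argument of every chooser $j\in J$. Let $F_j$ act as $F_j^s$ on arguments that agree with a play $s$ on $A\cap I$, and let it take the value $M$ elsewhere. This gives a witness for $P\varphi$.

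Finally, since $1\leq t(n)\leq n$, every prefix has a strategy and every strategy has a play. Vacuous quantification therefore changes nothing, and so $P$ defines both $P_I$ and $P_J$.
\end{proof}

By cutting repeatedly we write $P$ as an iteration of irreducible prefixes, its \emph{factors}. We can now state the main result.

\begin{thm}\label{main}
An irreducible prefix with $N\geq2$ variables is not definable in $L(\QQ_{N-1})$. If $N\geq 3$ it is not even definable in $L^\omega_{\infty\omega}(\QQ_{N-1})$.

Hence, for every prefix $P$, $\ar(P)$ is the largest number of variables in a factor of $P$.
\end{thm}

The proof is given in Section \ref{lower}. First we put irreducibility into a more usable form. For an asker $a$ let $C_a$ be the set of choosers that see $a$. Two askers $a$ and $b$ are \emph{neighbours} if neither of $C_a$ and $C_b$ includes the other. Observe that by transitivity
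\begin{equation}\label{mono}
\text{if $i$ is wide and sees $b$, then } C_i\subseteq C_b.
\end{equation}

\begin{lemma}\label{connected}
Let $P$ be irreducible with $N\geq2$.
\begin{enumerate}
\item[(a)] $\emptyset\neq D_y^+\neq A$ for every chooser $y$.
\item[(b)] $C_a\neq\emptyset$ for every asker $a$.
\item[(c)] There are at least two askers, and the neighbour graph on $A$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $D_y^+=\emptyset$, then $y$ is existential and $I=\{y\}$ gives a cut. If $y$ is existential and $D_y^+=A$, then $J=\{y\}$ gives a cut.

Suppose that $y$ is wide and $D_y^+=A$. All other wide variables precede $y$, so they do not see it. An existential variable seeing $y$ would see all of $A$, which we have just excluded. Thus $J=\{y\}$ again gives a cut.

(b) If $C_a=\emptyset$, then $a$ is universal and $J=\{a\}$ gives a cut.

(c) By (b) there is a chooser, and then by (a) there are at least two askers. Choose $a$ with $C_a$ minimal under inclusion. If $a$ had no neighbour, then $C_a\subseteq C_c$ for all $c\in A$, and any member of $C_a$ would contradict (a). So $a$ has a neighbour. Let $K$ be the component of $a$, and suppose that $K\neq A$.

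Let $c\in A\setminus K$. Then $C_c$ is comparable with $C_b$ for every $b\in K$. It is not equal to $C_a$, since $a$ has a neighbour, so $C_c\supsetneq C_a$ by minimality. If $C_c\supsetneq C_b$ and $b'$ is a neighbour of $b\in K$, then $C_c\subseteq C_{b'}$ is impossible, so $C_c\supsetneq C_{b'}$. It follows that
$$C_c\supsetneq C_b\quad\text{for all } c\in A\setminus K \text{ and } b\in K.$$

Let $I$ consist of $A\setminus K$ together with the existential variables that see no member of $K$, and let $J$ be the rest. By \eqref{mono}, no wide variable in $I$ sees a member of $K$. This gives condition (1) for a cut. A chooser in $J$ belongs to $C_b$ for some $b\in K$, and hence to $C_c$ for all $c\in A\setminus K$. This gives condition (2), contradicting irreducibility.
\end{proof}

\section{The lower bound}\label{lower}

Fix an irreducible prefix $P$ with $N\geq 2$ variables and a finite $N$-regular graph $G=(V,E)$. List the edges at a vertex $v$ as $e(v,1),\ldots,e(v,N)$. For $\sigma:E\to\ZZ$ put
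$$\partial\sigma(v)=\sum_{i=1}^N\sigma(e(v,i)).$$
Every edge has two ends, so the values of $\partial\sigma$ sum to $0$. Thus $\partial\sigma=\tau$ has no solution if $\tau:V\to\ZZ$ takes the value $1$ at exactly one vertex.

These parity equations underlie the constructions of Cai, F\"urer and Immerman \cite{CFI} and of Hella \cite{Hella96}. As in \cite{Hella96}, each element of our structures will represent at most one unknown, so that $N$ elements are needed to inspect an equation.

What is new is that \emph{every} variable of $P$ has to supply one of these elements. A universal variable may present the wrong bit, so we let the choosers object to it. The choosers are kept honest by comparing their answers, a device familiar from the reduction of existential second order logic to Henkin prefixes \cite{Enderton,Walkoe} and from multi-prover proofs.

\subsection{Questions and answers}

The \emph{questions} of a universal variable are the members of $E\cup(V\times\ZZ)$, and those of a wide variable are the members of $E\cup V$. The questions $v$ and $(v,b)$ are said to \emph{concern} the vertex $v$. The set of \emph{answers} is
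$$\Omega=\{*\}\cup\{1,\ldots,N\}\cup(E\times\ZZ).$$
We call $*$ a \emph{pass}, a number $u$ an \emph{objection} to the variable $u$, and a pair $(e,b)$ a \emph{report}.

Enumerate $E\cup V$ as $q_1,\ldots,q_h$, with the edges first. Give $q_j$ the weight $w(q_j)=(|\Omega|+1)^{h-j}$, and let $W$ be the sum of all weights. Then
\begin{equation}\label{weights}
|\Omega|\sum_{l>j}w(q_l)<w(q_j).
\end{equation}

Each variable $i$ gets its own set of elements:
$$
M_i=\begin{cases}
\{(i,q) : q\in E\cup(V\times\ZZ)\} & \text{if $i$ is universal,}\\
\{(i,\alpha) : \alpha\in\Omega\} & \text{if $i$ is existential,}\\
\{(i,q,\alpha,l) : q\in E\cup V,\ \alpha\in\Omega,\ 1\leq l\leq w(q)\} & \text{if $i$ is wide.}
\end{cases}
$$
Let $m=\sum_i|M_i|$. Choose $n\geq m$ such that $m\leq t_i(n)\leq n-m$ for the threshold $t_i$ of every wide $i$. The domain $M$ consists of the sets $M_i$ and a set $Z$ of $n-m$ new elements. For each wide $i$ fix a set $Z_i\subseteq Z$ of size $t_i(n)-W$. This is possible since $W\leq|M_i|\leq m$.

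The element $(i,(v,b))$ of a universal variable \emph{carries} the edge $e(v,i)$ with the bit $b$. An element with the answer $(e,b)$ carries the edge $e$ with the bit $b$. No other element carries anything. For $\sigma:E\to\ZZ$, let $\hat\sigma$ be the permutation of $M$ that adds $\sigma(e)$ to the bit of each element carrying $e$ and fixes all remaining elements.

Now suppose that a chooser $y$ sees a question from each member of $D_y^+$. We specify which answers are \emph{admissible} and what they \emph{claim} about the unknowns.

\begin{itemize}
\item \emph{Query.} Some of the questions are edges, and all these are the same edge $e$. The admissible answers are $(e,0)$ and $(e,1)$. The answer $(e,b)$ claims that $e$ has the value $b$.

\item \emph{Test.} All the questions concern the same vertex $v$. Let $u_1<\cdots<u_p$ be the universal variables in $D_y$, with questions $(v,b_1),\ldots,(v,b_p)$. There are two kinds of admissible answers.

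The objection to $u_l$ claims that $e(v,u_j)$ has the value $b_j$ for all $j<l$, and that $e(v,u_l)$ has the value $b_l+1$.

The report $(e(v,y),b)$ claims that $e(v,u_j)$ has the value $b_j$ for all $j\leq p$, and that $e(v,y)$ has the value $b$.

\item In all other cases only $*$ is admissible, and it claims nothing.
\end{itemize}

The admissible answers are the leaves of a decision tree, which gives the following two facts.
\begin{enumerate}
\item[(A1)] For every $\sigma:E\to\ZZ$ there is exactly one admissible answer all of whose claims are true of $\sigma$.
\item[(A2)] Any two distinct admissible answers make opposite claims about some edge $e$, and no edge other than $e$ is among the questions seen.
\end{enumerate}

Given $\bar a\in M^N$, we define by recursion on $i$ when $i$ is \emph{active}. A universal $i$ is active if $a_i\in M_i$. For a chooser $i$ such that all members of $D_i$ are active, a \emph{move} is an element of $M_i$ whose answer is admissible for the questions in $\bar a\rest D_i$ together with, if $i$ is wide, the question in the element itself. The chooser $i$ is active if all members of $D_i$ are active and $a_i$ is a move. Whether $i$ is active, and what it claims, depends only on $\bar a\rest(D_i\cup\{i\})$.

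\begin{defin}
For $\tau:V\to\ZZ$ let $\MM_\tau=(M,R_\tau)$, where $\bar a\in R_\tau$ iff the following hold.
\begin{enumerate}
\item[(R1)] If $i$ is a chooser and all members of $D_i$ are active, then either $i$ is active, or $i$ is wide and $a_i\in Z_i$.
\item[(R2)] No two active choosers make opposite claims about an edge.
\item[(R3)] If all variables are active, all questions concern the same vertex $v$, and no chooser objects, then the bits of $a_1,\ldots,a_N$ sum to $\tau(v)$.
\end{enumerate}
We write $\MM_0$ when $\tau$ is identically $0$, and $\MM_v$ when $\tau$ is $1$ exactly at $v$.
\end{defin}

In the situation of (R3) each $a_i$ carries $e(v,i)$, so the sum makes sense.

\begin{lemma}\label{flip}
The map $\hat\sigma$ is an isomorphism from $\MM_\tau$ to $\MM_{\tau+\partial\sigma}$. The relations of $\MM_0$ and $\MM_v$ agree on all tuples that carry no edge at $v$.
\end{lemma}
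\begin{proof}
The map $\hat\sigma$ preserves activity and the sets $Z_i$, and it adds $\sigma(e)$ to every value claimed for $e$. So it preserves (R1) and (R2). It also preserves the hypothesis of (R3), and adds $\partial\sigma(v)$ to the sum there. The second statement holds since $\tau$ occurs only in (R3).
\end{proof}

\subsection{Quantifiers of smaller arity}

The next lemma is Hella's argument from \cite{Hella96}, presented as an induction on formulas in place of a bijective game.

Let $B(v,d)$ be the set of edges lying on paths of length at most $d$ from $v$. If the girth of $G$ exceeds $2d$, then $B(v,d)$ is a tree. It is the disjoint union of $N$ \emph{branches}, one for each edge at $v$.

\begin{lemma}\label{small}
Let $\theta$ be a sentence of $L(\QQ_{N-1})$, or, if $N\geq3$, of $L^\omega_{\infty\omega}(\QQ_{N-1})$. If the girth of $G$ is large enough, then $\MM_0$ and $\MM_v$ agree on $\theta$ for every $v$.
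\end{lemma}
\begin{proof}
First let $\theta\in L(\QQ_{N-1})$ have quantifier rank $r$, and let the girth exceed $2^{r+1}$. We prove by induction that for $\varphi$ of rank at most $j\leq r$, for every $v$, and for every $\bar a$ carrying no edge of $B(v,2^j)$,
\begin{equation}\label{agree}
\MM_0\models\varphi(\bar a)\ \text{ iff }\ \MM_v\models\varphi(\bar a).
\end{equation}
The atomic case follows from Lemma \ref{flip}, and the connectives are immediate. We count $\exists$ and $\forall$ among the unary quantifiers.

Suppose that $\varphi$ is obtained by applying a quantifier in $\QQ_{N-1}$ to some formulas $\psi(\bar x,\bar y)$, binding $\bar y$. It is enough to show that each $\psi(\bar a,\bar y)$ defines the same relation in the two structures.

Let $\bar b$ be a value for $\bar y$. It carries fewer than $N$ edges, so some branch of $B(v,2^j)$ contains no edge carried by $\bar a\bar b$. Let $v'$ be a vertex of this branch at distance $2^{j-1}$ from $v$. Let $\sigma$ be the characteristic function of the path from $v$ to $v'$. Then $\hat\sigma$ is an isomorphism from $\MM_v$ to $\MM_{v'}$ fixing $\bar a\bar b$. Also $B(v',2^{j-1})$ lies inside the branch, so the induction hypothesis applies at $v'$. Hence
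$$\MM_v\models\psi(\bar a,\bar b)\ \text{ iff }\ \MM_{v'}\models\psi(\bar a,\bar b)\ \text{ iff }\ \MM_0\models\psi(\bar a,\bar b).$$

Now let $N\geq3$ and let $\theta$ be an infinitary sentence with $k$ variables. Choose $d$ with $(N-1)^{d-1}>k+N$, and let the girth exceed $6d$. We prove \eqref{agree} for all subformulas $\varphi$ of $\theta$, all $v$, and all values $\bar a$ of the free variables that carry no edge of $B(v,d)$.

Only the choice of $v'$ changes. As before, take a branch of $B(v,d)$ containing no edge carried by $\bar a\bar b$. It has $(N-1)^{d-1}$ vertices at distance $d$ from $v$, and the subtrees of $B(v,3d)$ below these vertices are disjoint. Since $\bar a\bar b$ carries at most $k+N$ edges, one of the subtrees contains none of them. Choose $v'$ in this subtree at distance $2d$ from $v$. Neither the path from $v$ to $v'$ nor $B(v',d)$ contains a carried edge, and we conclude as before.
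\end{proof}

\subsection{Strategies and solutions}

It remains to see that $P$ does tell the structures apart. One direction is easy.

\begin{lemma}\label{yes}
$\MM_0\models P\bar x\,R(\bar x)$.
\end{lemma}
\begin{proof}
Let $i$ be a chooser and $s\in M^{D_i}$. If some member of $D_i$ is not active in $s$, put $F_i(s)=M$. Otherwise let $F_i(s)$ consist of the moves whose claims are true of the zero function, together with $Z_i$ if $i$ is wide. By (A1) this set has one element if $i$ is existential, and $W+|Z_i|=t_i(n)$ elements if $i$ is wide. So we have a strategy.

Its plays clearly satisfy (R1) and (R2). In the situation of (R3) every chooser reports the bit $0$. Every universal variable is seen by some chooser, by Lemma \ref{connected}(b), and the report of that chooser claims that its bit is correct. So all $N$ bits are $0$.
\end{proof}

For the other direction, fix $\tau$ and a strategy $(F_i)$ with all its plays in $R_\tau$.

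A \emph{partial play} is an assignment $s$ such that, for every $i$ in its domain, $D_i$ is included in the domain and $s(i)\in F_i(s\rest D_i)$. It is \emph{good} if all its variables are active. The values of the $F_i$ are non-empty, so every partial play extends to a play. Two consequences will be used repeatedly.
\begin{itemize}
\item By (R2), the claims made in a good partial play are consistent.
\item By (R1), if $i$ is a chooser and $s$ is a good partial play with domain $D_i$, then $F_i(s)$ consists of moves and, if $i$ is wide, of members of $Z_i$. For wide $i$ it therefore contains at least $W$ moves.
\end{itemize}

A wide variable might try to avoid an awkward question by giving several answers to another one. The weights are there to prevent this.

\begin{lemma}\label{all}
Let $i$ be wide and let $s$ be a good partial play with domain $D_i$. For every $q\in E\cup V$, the set $F_i(s)$ contains a move with the question $q$.
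\end{lemma}
\begin{proof}
We prove the following two statements by induction on $j$, simultaneously for all $i$ and $s$.
\begin{enumerate}
\item[(a$_j$)] $F_i(s)$ contains a move with the question $q_j$.
\item[(b$_j$)] All such moves have the same answer.
\end{enumerate}

Assume (b$_l$) for all $l<j$. If (a$_j$) failed, then by \eqref{weights} the number of moves in $F_i(s)$ would be at most
$$\sum_{l<j}w(q_l)+|\Omega|\sum_{l>j}w(q_l)<W,$$
which is impossible. So (a$_j$) holds.

Now assume (a$_l$) for all $l\leq j$. Suppose that $a,a'\in F_i(s)$ are moves with the question $q_j$ and different answers. By (A2) they make opposite claims about an edge $e$, and no other edge is among the questions seen by $i$. In particular $q_j$ is either $e$ or a vertex. Since the edges were enumerated first, $e=q_l$ for some $l\leq j$.

By Lemma \ref{connected}(c), $i$ has a neighbour $b$. Choose $y\in C_b\setminus C_i$. By \eqref{mono} we have $b\notin D_i^+$. Thus $y$ sees $b$ but not $i$, and by transitivity $y\notin D_i^+$.

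Extend $s$, one variable at a time in increasing order, to a good partial play $s'$ with domain $D_i\cup D_y\cup\{y\}$, giving the question $e$ to every new asker. This is possible for universal variables trivially, and for wide ones by (a$_l$). If $y$ is existential, any member of $F_y(s'\rest D_y)$ will do as its value.

In $s'$ the variable $y$ sees the question $e$ at $b$, and sees no other edge. So it claims a value for $e$. Since $i$ is not in the domain of $s'$, both $s'[a/i]$ and $s'[a'/i]$ are good partial plays. One of them contains opposite claims about $e$, a contradiction. This proves (b$_j$).
\end{proof}

\begin{lemma}\label{no}
If $\MM_\tau\models P\bar x\,R(\bar x)$, then $\tau=\partial\sigma$ for some $\sigma$.
\end{lemma}
\begin{proof}
Let $(F_i)$ be as above. For each chooser $i$ and each good partial play $s$ with domain $D_i$, select moves from $F_i(s)$: one move if $i$ is existential, and one move for each question if $i$ is wide. The latter is possible by Lemma \ref{all}.

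A \emph{list} $c$ assigns a question to each asker. By recursion, the selected moves turn $c$ into a good play with these questions. By transitivity, the value and the claims of a chooser $y$ in this play depend only on $c\rest D_y^+$. Call a list \emph{plain} if none of its questions is an edge.

We first define $\sigma$. Let $e$ be an edge, $a$ an asker and $c$ a plain list. In the play of $c[e/a]$ every chooser in $C_a$ claims a value for $e$. There is at least one such chooser, and they all agree. Call the value $S_a(e,c)$. It does not depend on $c(a)$, since that question has been replaced.

Let $a$ and $b$ be neighbours, and choose $y\in C_a\setminus C_b$ and $y'\in C_b\setminus C_a$. In the play of $c[e/a][e/b]$, the variable $y$ sees the same questions as in $c[e/a]$, and $y'$ sees the same questions as in $c[e/b]$. Their claims agree, so
$$S_a(e,c)=S_b(e,c).$$
The neighbour graph is connected, and so $S_a(e,c)$ does not depend on $a$. But then it is unaffected by changing any single entry of $c$. Any two plain lists are linked by such changes, so the value depends only on $e$. Call it $\sigma(e)$.

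Next we show that all claims in the play of a plain list $c$ are true of $\sigma$. Suppose that $y$ makes a claim about $e$. By Lemma \ref{connected}(a) there is an asker $b$ which $y$ does not see. In the play of $c[e/b]$ the variable $y$ makes the same claim, while the choosers in $C_b$ claim the value $\sigma(e)$. So the claim of $y$ is true.

Finally fix $v\in V$. Give each wide variable the question $v$, and each universal variable $u$ the question $(v,\sigma(e(v,u)))$. In the resulting play any objection would make a false claim. So every chooser $y$ reports, and its bit is $\sigma(e(v,y))$. Now (R3) gives $\partial\sigma(v)=\tau(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a sentence $\theta$ as in Lemma \ref{small} defines the irreducible prefix $P$. Finite $N$-regular graphs of arbitrarily large girth exist for every $N\geq 2$ \cite{ES}, so we may choose $G$ such that $\MM_0$ and $\MM_v$ agree on $\theta$. But $P\bar x\,R(\bar x)$ is true in $\MM_0$ by Lemma \ref{yes}, and false in $\MM_v$ by Lemma \ref{no}. This is a contradiction.

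For the last statement, Proposition \ref{iteration} shows that an arbitrary prefix is definable from its factors and defines each of them. By what we have just proved, a factor $P'$ with $N'$ variables has $\ar(P')=N'$.
\end{proof}

\section{Hierarchies}

Most prefixes met in practice are branchings of \emph{rows}. By this we mean that the variables are divided into sequences, and each chooser depends on exactly the earlier askers of its own sequence. Existential variables at the start of a row and universal variables at the end of a row can be cut off. What remains, if at least two rows are left, is irreducible.

\begin{prop}\label{rows}
Let $P$ be a branching of at least two rows, each beginning with an asker and ending with a chooser. Then $\ar(P)$ is the total number of variables of $P$.
\end{prop}
\begin{proof}
By Theorem \ref{main} it is enough to show that $P$ has no cut $(I,J)$.

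Suppose first that the last variables of all rows belong to $I$. Then $A\subseteq I$. So $J$ contains an existential variable, and this variable sees the askers of every row, which is impossible.

Thus the last variable of some row belongs to $J$, and all askers of $I$ lie in that row. The last variable of any other row sees an asker outside $I$, so it belongs to $J$ as well. Hence the askers of $I$ lie in two different rows at once, that is, there are none. Then $I$ contains an existential variable that sees nothing. But every existential variable sees the first variable of its row.
\end{proof}

For example, the branching of $\most\,x$ with $\forall z\exists w$ needs ternary quantifiers. The branching of $\most\,x\,\exists y$ with $\most\,z\,\exists w$ needs quantifiers of arity four.

Let $E_n$ be the branching of two rows of the form $\forall x\exists y_1\ldots y_n$, as in \cite{Zdanowski}. Let $F_n$ be the function quantifier of \cite{KV}, defined like $H_n$ but with $f_1=\cdots=f_n$.

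\begin{thm}\label{henkin}
For $n\geq 2$ we have $\ar(H_n)=\ar(F_n)=2n$, and for $n\geq1$ we have $\ar(E_n)=2n+2$. Consequently, for all $n\geq1$,
$$L(H_n)<L(H_{n+1}),\qquad L(F_n)<L(F_{n+1}),\qquad L(E_n)<L(E_{n+1}).$$
These inclusions are strict over finite structures, and also over the structures of any fixed infinite cardinality.
\end{thm}
\begin{proof}
For $H_n$ and $E_n$ use Proposition \ref{rows}.

For $F_n$ consider the structures built for $H_n$. In the strategy of Lemma \ref{yes}, the choice for $y_i$ is restricted only when $x_i$ takes a value in its own set $M_{x_i}$. These sets are disjoint, so a single function serves all rows. Thus $F_n$ holds of the relation in $\MM_0$. It fails in $\MM_v$, since it implies $H_n$. Lemma \ref{small} now gives $\ar(F_n)=2n$.

In each of the three sequences, every quantifier is definable from the next one. The next one is not definable from quantifiers of the arity of its predecessor, so the inclusions are strict.

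Finally, when there are no wide variables the size of $Z$ plays no part in Section \ref{lower}. We may then give $Z$ any infinite cardinality.
\end{proof}

\section{Conclusion and discussion}

We have shown that the essential arity of a partially ordered prefix can be read off from its syntax: one cuts the prefix for as long as possible and counts the variables of the largest factor. Within an irreducible prefix every variable contributes, whether it is universal, existential or wide. In particular, each new row of a Henkin quantifier raises the arity by two and gives a strictly stronger logic.

The separating structures have a relation whose arity grows with the prefix. An argument by arity cannot avoid this, since every class of graphs is itself a binary quantifier. Our results therefore leave the following open.

\begin{que}
Is $L(H_n)<L(H_{n+1})$ for all $n$ over finite graphs?
\end{que}

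Nor do they compare different prefixes with the same number of variables.

\begin{que}
Is $H_3$ definable in $L(E_2)$, or in $L(E_n)$ for some $n$?
\end{que}

The semantics of \cite{Engstrom} also applies when dependence is not transitive, so that one variable can signal the value of another, and to bounded quantifiers such as ``at least two''. Our proof uses transitivity in both Lemma \ref{connected} and Lemma \ref{no}, and it needs unboundedness to make room for the weights.

\begin{que}
What is the arity of a prefix with signalling, or with bounded quantifiers other than $\exists$ and $\forall$?
\end{que}

\end{document}
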